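\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}{Theorem}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\K{\mathbb K}
\newcommand\T{\mathbb T}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cK{\mathcal K}
\newcommand\cP{\mathcal P}
\newcommand\cU{\mathcal U}
\newcommand\hA{\widehat{\mathcal A}}
\newcommand\fg{\mathfrak g}
\newcommand\hg{\hat{\mathfrak g}}
\newcommand\fG{\mathfrak G}
\newcommand\fh{\mathfrak h}
\newcommand\gl{\mathfrak{gl}}
\newcommand\Id{\operatorname{Id}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Trr{\operatorname{Tr}_{R}}
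\newcommand\tr{\operatorname{tr}}
\newcommand\res{\operatorname{res}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\dv{\operatorname{div}}

\begin{document}
\title[Invertible Fourier integral operators]
{On the determinants and the normal subgroups of the group of invertible Fourier integral operators of order 0}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The residue determinant is shown to extend to a homomorphism on the whole group of invertible Fourier integral operators of order zero on a closed manifold. All the characteristic classes that the residue trace defines for this group vanish. For scalar operators in the identity component, the kernel of the logarithmic residue determinant is exactly the commutator subgroup, so there is no other determinant, continuous or not. In the unitary case, we list all the normal subgroups of the identity component that are not scalar modulo smoothing operators. As an application, this abstract group determines the cosphere bundle as a contact manifold.
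\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a closed connected manifold of dimension $n\ge 2$ and let $E\to X$ be a complex vector bundle. An invertible Fourier integral operator of order zero acting on sections of $E$ quantizes a contact transformation of $S^*X$. These operators form a group $\cF(X;E)$, and those quantizing the identity form the group $G^0(X;E)$ of invertible pseudodifferential operators of order zero. Up to complex powers of an elliptic operator, $\cF(X;E)$ accounts for all the order-preserving automorphisms of the pseudodifferential algebra \cite{DS}, \cite{MM}. Its Lie group structure has been known for a long time \cite{ARS}. We are concerned here with its determinants, meaning its homomorphisms to abelian groups, and more generally with its normal subgroups.

For $G^0(X;E)$, the regular determinants are understood. Scott \cite{Scott} built a determinant out of the residue trace $\Trr$ of Guillemin and Wodzicki. Rochon \cite{Rochon} showed that it is single valued on the identity component. He computed the fundamental group of the stabilized group and applied to its generators the theorem of Gilkey \cite{Gilkey} and Wodzicki \cite{Wodzicki} on the eta function. Lescure and Paycha \cite{LP} obtained a similar result and classified the determinants satisfying a differentiability assumption. In higher degrees, Perrot \cite[Theorem 6.5]{Perrot} proved that the residue is trivial in the periodic cyclic cohomology of symbols of order zero; see \cite{LRST} for the corresponding characteristic classes. These results do not apply to $\cF(X;E)$. Its Lie algebra contains operators of order one and is not closed under products, and its homotopy groups involve those of the contactomorphism group of $S^*X$, which are unknown in general.

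We show that $\Trr$ nevertheless integrates to a homomorphism
\[
\Lambda:\cF(X;E)\to\C,
\]
defined on all the components (Theorem~\ref{t1}). Thus $\int\Trr H_t\,dt$ can be read off from the time-one propagator of a hyperbolic equation $\dot u=H_tu$. The theorem of Gilkey and Wodzicki is not used, and comes out as a special case. In the same way, all the residue Chern classes of $\cF(X;E)$-bundles vanish (Theorem~\ref{t2}).

We then turn to the identity component for scalar operators. There, $\ker\Lambda$ is the commutator subgroup in the purely algebraic sense. More precisely, each step of the filtration by order carries just one invariant determinant: the residue determinant down to order $-n$, and the Fredholm determinant below (Theorem~\ref{t3}). For unitary operators, the order, these two determinants and the scalars account for every normal subgroup that is not scalar modulo smoothing operators (Theorem~\ref{t4}). These are quantum counterparts of the theorems of Banyaga \cite{Banyaga} on Hamiltonian diffeomorphisms and of Rybicki \cite{Rybicki} on contactomorphisms, with $\Lambda$ in the role of the Calabi invariant. Rybicki's theorem is an ingredient of the proof. For formal star products, a counterpart of Banyaga's flux sequence was obtained by La Fuente-Gravy \cite{LFG}.

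To construct $\Lambda$, we let $\cF(X;E)$ act on a manifold homotopy equivalent to $S^*X$, preserving a closed $2n$-form, and we take the flux. The idea of obtaining a trace from a Lie algebra cocycle by formal geometry comes from the algebraic index theorem \cite{FT}, \cite{NT}, \cite{FFS}. In the symplectic case treated there, characteristic classes appear. The point in the contact case is that they would have odd degree. A related vanishing theorem, for Szeg\H{o} projectors, is due to Boutet de Monvel \cite{BdM}.

Here is the plan. After fixing notation in \S\ref{s1}, we construct the cocycle in \S\ref{s2} and the determinant in \S\ref{s3}. The higher classes are treated in \S\ref{s4}. We study the graded pieces of the order filtration in \S\ref{s5} and its intersection in \S\ref{s6}. These are put together in \S\ref{s7} to compute commutator subgroups, and in \S\ref{s8} to classify normal subgroups.

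\section{The group of invertible Fourier integral operators}\label{s1}

Put $Y=S^*X$. This is a closed connected manifold of dimension $2n-1$, oriented by its cooriented contact structure. We identify homogeneous canonical transformations of $T^*X\setminus0$ with coorientation preserving contactomorphisms of $Y$. They preserve the orientation. Let $\rho=\xi\cdot\partial_\xi$ be the radial vector field.

All operators are classical. We write $\Psi^m=\Psi^m(X;E)$, and $\sigma_m$ for the principal symbol. The residue trace of an operator with local symbol $\sum_jP_j$ is
\begin{equation}\label{res}
\Trr P=(2\pi)^{-n}\int_Y\tr P_{-n}\;\iota_\rho(dx\,d\xi).
\end{equation}

Let $\cF(X;E)$ be the group of invertible elliptic Fourier integral operators $U$ of order zero associated with a homogeneous canonical transformation $\chi_U$. We use freely the calculus of such operators, including Egorov's theorem with smooth parameters \cite{Hormander}. The Lie algebra of $\cF(X;E)$ is
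\[
\mathfrak f=\{H\in\Psi^1\mid \sigma_1(H)\text{ is scalar and purely imaginary}\}.
\]
If $U_t$ is a smooth path in $\cF(X;E)$, then $H_t=\dot U_tU_t^{-1}$ is a smooth path in $\mathfrak f$. Conversely, every smooth path $H_t$ arises from a unique $U_t$ with $U_0=\Id$, its \emph{propagator}. The endpoints of propagators form the identity component $\cF_{\Id}(X;E)$.

Formula (7.1) of \cite{Rochon} for the residue determinant makes sense for these paths, which leads to the following question.

\begin{question}\label{q}
Does $\int_0^1\Trr(\dot U_tU_t^{-1})\,dt$ depend only on $U_0$ and $U_1$?
\end{question}

\section{A Lie algebra cocycle}\label{s2}

On the part $\xi_n>0$ of $S^*\R^n$ we use the coordinates $(x,p)$, where $x=(x',x_n)$ and $p=\xi'/\xi_n$. Let
\[
\cD=\C[x,p][\xi_n,\xi_n^{-1}],
\]
with the composition product of left symbols. This is the Weyl algebra with $\xi_n=-i\partial_n$ inverted. The monomial $x^\alpha p^\beta\xi_n^j$ has \emph{order} $j$. We define its \emph{weight} by giving weight $1$ to $x'$ and $p$, weight $2$ to $x_n$, and weight $-2$ to $\xi_n$. The weight is the eigenvalue of $\ad e_0$, where
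\[
e_0=i(x'\cdot\xi'+2x_n\xi_n).
\]
Let $e_1,\dots,e_{2n-1}$ be the elements $i\xi_a$, $ix_a\xi_n$ ($a<n$) and $i\xi_n$. They span a Heisenberg algebra $\fh$, and their weights add up to $-2n$. Commutation with them acts on the coefficient of each $\xi_n^j$ by the vector fields
\begin{equation}\label{fields}
\partial_{x_a},\qquad x_a\partial_{x_n}-\partial_{p_a},\qquad\partial_{x_n}.
\end{equation}

All homology in this section is algebraic, over $\C$. The first lemma is a local form of the computation of the homology of symbols \cite{BG}. We need it with an explicit generator.

\begin{lemma}\label{HH}
We have $HH_q(\cD)=HC_q(\cD)=0$ for $q<2n-1$. The antisymmetrization of $\xi_n^{-n}\otimes e_1\otimes\dots\otimes e_{2n-1}$ in its last $2n-1$ factors is a cycle with nonzero class in $HC_{2n-1}(\cD)$.
\end{lemma}
\begin{proof}
Let $\mathfrak s=\C e_0\oplus\fh$. The monomials $e_0^k(x'\xi_n)^\alpha\xi'^\beta\xi_n^j$, $j\in\Z$, form a basis of $\cD$. Hence $\cD$ is the Ore localization of $U(\mathfrak s)$ at the normal element $\xi_n$. It is flat over $U(\mathfrak s)$ on both sides and $\cD\otimes_{U(\mathfrak s)}\cD=\cD$. Therefore
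\[
HH_*(\cD)\cong H_*(U(\mathfrak s),\cD)\cong H_*(\mathfrak s;\cD),
\]
the second isomorphism being antisymmetrization \cite[\S3.3]{Loday}.

The fields \eqref{fields} are a basis of the module of polynomial vector fields. So the cochain complex of $\fh$ with values in $\C[x,p]\xi_n^j$ is the polynomial de Rham complex, whose cohomology is $\C\xi_n^j$ in degree $0$. By Poincar\'e duality for $\fh$, the homology $H_*(\fh;\cD)$ is concentrated in degree $2n-1$, with basis $\xi_n^j\otimes e_1\wedge\dots\wedge e_{2n-1}$. The element $e_0$ acts on this vector by $-2j-2n$. By the Hochschild--Serre sequence, $H_q(\mathfrak s;\cD)$ vanishes for $q<2n-1$, and for $q=2n-1$ it is the line given by $j=-n$. Connes' exact sequence then gives $HC_q(\cD)\cong HH_q(\cD)$ for $q\le2n-1$.
\end{proof}

Put $\fG=\gl_\nu(\cD)$, and regard elements of $\cD$ as scalar matrices. Then
\[
z=\xi_n^{-n}\wedge e_1\wedge\dots\wedge e_{2n-1}
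\]
is a $2n$-cycle of $\fG$. Indeed, $\xi_n$ commutes with every factor, and the bracket of any two factors is a multiple of $\xi_n$.

Recall the theorem of Loday, Quillen and Tsygan \cite[\S\S10.2--10.3]{Loday}. For a unital $\C$-algebra $\mathcal B$, the homology $H_*(\gl_\infty(\mathcal B))$ is naturally the free graded commutative algebra on $HC_{*-1}(\mathcal B)$, and $H_q(\gl_\nu(\mathcal B))=H_q(\gl_\infty(\mathcal B))$ for $\nu>q$.

\begin{lemma}\label{LQT}
\textup{(i)} If $\nu>2n$, then $H_q(\fG)=0$ for $0<q<2n$, and $z$ is not a boundary.

\textup{(ii)} If $l\ge1$ and $\nu>2n+l$, then $H_q(\fG;\Sym^l\fG)=0$ for $q<2n-1$.
\end{lemma}
\begin{proof}
The vanishing in (i) follows from Lemma~\ref{HH}. The trace map from the chains of $\fG$ to the cyclic complex of $\cD$ sends $z$ to $\nu$ times the cycle of that lemma, so $z$ is not a boundary.

For (ii), let $R=\C[\epsilon_1,\dots,\epsilon_l]/(\epsilon_1,\dots,\epsilon_l)^2$. The part of $H_{q+l}(\gl_\nu(\cD\otimes R))$ which is linear in each $\epsilon_a$ is $H_q(\fG;\fG^{\otimes l})$. A normalized Hochschild chain of $R$ of total degree $s\ge1$ in the $\epsilon_a$ has homological degree at least $s-1$. By the K\"unneth formula and Connes' sequence, the corresponding part of $HC_*(\cD\otimes R)$ starts in degree at least $2n-2+s$. So the generators of $H_*(\gl_\infty(\cD\otimes R))$ of degree $s\ge0$ in the $\epsilon_a$ have homological degree at least $2n-1+s$. A product of generators of total degree $l$ in the $\epsilon_a$ thus has homological degree at least $2n-1+l$. Since $\Sym^l\fG$ is a direct summand of $\fG^{\otimes l}$, this proves (ii).
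\end{proof}

Let $r$ be the rank of $E$. Let $\fg\subset M_r(\cD)$ be the Lie algebra of elements of order at most $1$ whose term of order $1$ is scalar. Its weight spaces $\fg_w$ are finite dimensional and vanish for $w<-2$. In weight zero,
\[
\fg_0=\C e_0\oplus\mathfrak{sp}(2n-2,\C)\oplus\gl_r(\C),
\]
where the middle summand is spanned by the $\xi_n^{-1}(uv+vu)$ with $u,v\in\fg_{-1}$. We take for $\nu$ a multiple of $r$ larger than $2n$, and embed $M_r(\cD)$ diagonally in $\fG$.

The elements of $\fG$ of a given weight and bounded order form a finite dimensional $\fg_0$-module, on which the centre of $\fg_0$ acts by scalars. Hence $\fG$ and its tensor powers are semisimple $\fg_0$-modules. We fix an equivariant projection $\theta:\fG\to\fg_0$. It annihilates the elements of nonzero weight. A cochain is called \emph{basic} if it is $\fg_0$-invariant and vanishes whenever an argument lies in $\fg_0$.

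\begin{proposition}\label{cocycle}
There is a basic $2n$-cocycle $c$ of $\fG$ with $c(z)=1$.
\end{proposition}
\begin{proof}
Consider the Cartan complex
\[
C^{q,l}=\operatorname{Hom}_{\fg_0}\bigl({\textstyle\bigwedge}^q\fG,\Sym^l\fg_0^*\bigr).
\]
It carries the Chevalley--Eilenberg differential $d:C^{q,l}\to C^{q+1,l}$ and the contraction $\iota:C^{q,l}\to C^{q-1,l+1}$, with $\iota^2=0$ and $d\iota+\iota d=0$. By semisimplicity, the $d$-cohomology at $C^{q,l}$ is $\operatorname{Hom}_{\fg_0}(H_q(\fG),\Sym^l\fg_0^*)$.

Since $\fg_0$ acts trivially on homology, Lemma~\ref{LQT}(i) gives a cocycle $c_0\in C^{2n,0}$ with $c_0(z)=1$. For $l=1,\dots,n$ we solve successively
\[
dc_l=\iota c_{l-1},\qquad c_l\in C^{2n-2l,l}.
\]
This is possible because the right side is $d$-closed of degree $2n-2l+1$, which lies strictly between $0$ and $2n$. Finally $\iota c_n=0$, as $c_n$ has cochain degree zero. So $\sum c_l$ is closed for $d-\iota$.

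The projection $\theta$ is a connection on the cochain algebra of $\fG$. Its curvature takes the value $-\theta[a,b]$ on $a,b\in\ker\theta$. The Cartan map substitutes the curvature in the polynomial variable and takes the horizontal part. It is a chain map to basic cochains \cite[Chapter 5]{GS}. Let $c$ be the image of $\sum c_l$. The factors of $z$ and their brackets lie in $\ker\theta$, so $c(z)=c_0(z)=1$.
\end{proof}

\section{The residue determinant}\label{s3}

Let $o\in S^*\R^n$ be the point $x=0$, $p=0$. Taking the Taylor series at $o$ of the complete symbol defines a homomorphism $\tau$ from pseudodifferential operators on $\R^n\times\C^r$ onto
\[
\hA=M_r\bigl(\C[[x,p]]((\xi_n^{-1}))\bigr).
\]
The centre of $\hA$ is $\C$, and $\hg=\prod_w\fg_w$ is a Lie subalgebra. The weights occurring in an element of $\hA$ are bounded below. An $e_0$-invariant cochain sees only terms of total weight zero. So it extends to arguments in $\hA$, and on arguments of bounded order it involves only finitely many Taylor coefficients. This applies to $c$.

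Let $\Gamma_0$ be the connected Lie group of automorphisms of $\hA$ generated by $\exp\ad\fg_0$. Put $\Gamma_{>w}=\exp\ad\hg_{>w}$ for $w\ge0$, and $\Gamma=\Gamma_0\ltimes\Gamma_{>0}$. Each $\Gamma_{>0}/\Gamma_{>w}$ is a simply connected nilpotent Lie group.

\begin{lemma}\label{germ}
Let $F$ be a Fourier integral operator of order zero on $\R^n\times\C^r$, elliptic at $o$, whose contact transformation $\chi$ fixes $o$. There is $\gamma\in\Gamma$ with $\tau(FPF^{-1})=\gamma(\tau P)$ for all $P$, where $F^{-1}$ is a microlocal parametrix.
\end{lemma}
\begin{proof}
Let $\delta_s(x',x_n,p)=(sx',s^2x_n,sp)$. The germs $\delta_s^{-1}\chi\delta_s$ extend smoothly to $s=0$, because $\chi$ preserves the contact plane at $o$. The limit commutes with the $\delta_s$, so it lies in the connected group $\R_+\times\operatorname{Sp}(2n-2,\R)$. Thus the germ of $\chi$ is the endpoint of a contact isotopy fixing $o$.

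Let $h_s$ be the Hamiltonian of this isotopy, homogeneous of degree one. As $o$ is fixed, $h_s/\xi_n$ vanishes at $o$ together with its derivatives in $x'$ and $p$. Choose $H_s$ with complete symbol $ih_s$ near $o$, so that $\tau H_s\in\hg_{\ge0}$, and let $V_s$ be its propagator. The series $P_s=\tau(V_sPV_s^{-1})$ satisfies $\dot P_s=[\tau H_s,P_s]$. Modulo terms of large weight this is a finite dimensional linear equation, whose fundamental solution comes from $\Gamma$.

Finally, $F=BV_1$ microlocally, with $B$ pseudodifferential and elliptic of order zero. The series $\tau B$ is the product of a constant invertible matrix and the exponential of an element of order at most zero in $\hg_{>0}$. So conjugation by $\tau B$ also lies in $\Gamma$.
\end{proof}

\begin{definition}
A \textbf{frame} at $y\in Y$ is a map $J:\bigcup_m\Psi^m(X;E)\to\hA$ of the form $JP=\gamma(\tau(FPF^{-1}))$. Here $\gamma\in\Gamma$, and $F$ is a Fourier integral operator of order zero from $E$ to $\R^n\times\C^r$, elliptic at $y$, whose contact transformation sends $y$ to $o$.
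\end{definition}

By Lemma~\ref{germ}, $\Gamma$ acts simply transitively on the frames at $y$. There are explicit local families of frames. Choose coordinates on $X$ and a trivialization of $E$ in which $y$ lies in the region $\xi_n>0$. The vector fields $e_1,\dots,e_{2n-1}$ generate a Heisenberg group $\mathbb H$ of affine transformations of $\R^n$. It preserves $\xi_n$ and acts simply transitively on the $(x,p)$-space, with Haar measure $dx\,dp$. Affine maps act on left symbols by substitution. So if $P$ has symbol $\sum_jP_j(x,p)\xi_n^j$, then
\begin{equation}\label{flat}
J_hP=\sum_j\bigl(\text{Taylor series at $o$ of }y'\mapsto P_j(hy')\bigr)\,\xi_n^j
\end{equation}
is a frame at $h\cdot o$. We call these frames \emph{flat}.

The coefficients of $J_hP$ are smooth in $h$. Hence the transition functions between families of flat frames are smooth with values in each $\Gamma/\Gamma_{>w}$, and the frames form a principal $\Gamma$-bundle $\cP\to Y$. The quotient $Z=\cP/\Gamma_0$ is the projective limit of the manifolds $Z_w=\cP/\Gamma_0\Gamma_{>w}$. As usual in formal geometry, a scalar form on $\cP$ or $Z$ is by definition pulled back from a finite dimensional quotient, and $\hA$-valued forms are understood coefficient by coefficient.

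The fibres of $Z_w\to Y$ are Euclidean spaces. So $Z_w$ is homotopy equivalent to $Y$, and a closed $(2n-1)$-form on $Z$ has a well defined integral $\int_Y$, computed along any section.

The group $\cF(X;E)$ acts on $\cP$ by $(UJ)(P)=J(U^{-1}PU)$. This action commutes with $\Gamma$ and covers $\chi_U$. By Egorov's theorem, it induces an action by diffeomorphisms on each $Z_w$, and smooth paths act by smooth isotopies. Let $\widehat H$ be the vector field generated by $H\in\mathfrak f$.

\begin{lemma}\label{conn}
There is a unique $1$-form $A$ on $\cP$ with values in $\hg/\C$ such that
\begin{equation}\label{par}
d(JP)+[A,JP]=0\quad\text{for all }P.
\end{equation}
It is $\Gamma$-equivariant and $\cF(X;E)$-invariant. Moreover $dA+\frac12[A,A]=0$, and $A(\widehat H)=JH$ modulo $\C$.
\end{lemma}
\begin{proof}
Uniqueness holds because $J$ is onto and the centre of $\hA$ is $\C$. Differentiating \eqref{flat} gives $d(J_hP)=[h^{-1}dh,J_hP]$. So at $J=\gamma J_h$ we can take
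\[
A=-\gamma(h^{-1}dh)-d\gamma\,\gamma^{-1}.
\]
Equivariance and invariance follow from uniqueness, and flatness follows by differentiating \eqref{par}. The derivative of $JP$ along $\widehat H$ is $J[P,H]=-[JH,JP]$, which gives the last assertion.
\end{proof}

Define forms of degrees $2n$ and $2n-1$ by
\begin{align*}
\omega(v_1,\dots,v_{2n})&=c(Av_1,\dots,Av_{2n}),\\
\omega_P(v_1,\dots,v_{2n-1})&=c(JP,Av_1,\dots,Av_{2n-1}).
\end{align*}
Since $c$ is basic, they are well defined and descend to $Z$. They are closed, by the cocycle identity for $c$, the flatness of $A$ and \eqref{par}. The form $\omega$ is $\cF(X;E)$-invariant, and $\iota_{\widehat H}\omega=\omega_H$.

\begin{lemma}\label{trace}
There is a constant $\kappa\ne0$ such that $\int_Y\omega_P=\kappa\Trr P$ for every pseudodifferential operator $P$ of integer order.
\end{lemma}
\begin{proof}
By linearity we may assume that the microsupport of $P$ lies in a small closed ball over which flat frames are defined. Extend them from the ball to a section over $Y$. Along this section $\omega_P$ vanishes outside the ball, and on the ball $A=-h^{-1}dh$. Thus, with a sign depending only on $n$ and on the ordering of the $e_a$,
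\[
\int_Y\omega_P=\pm\,c\Bigl(\int_{\mathbb H}J_hP\,dh,\;e_1,\dots,e_{2n-1}\Bigr).
\]
Haar measure on $\mathbb H$ is right invariant, so $\int P_j(hy')\,dh$ does not depend on $y'$. Hence $\int J_hP\,dh=\sum_j(\int P_j\,dx\,dp)\,\xi_n^j$. For reasons of weight only $j=-n$ contributes. By $\gl_r$-invariance, $c(M\xi_n^{-n},e_1,\dots,e_{2n-1})=r^{-1}\tr M$ for a constant matrix $M$. Comparing with \eqref{res}, computed on the hypersurface $\xi_n=1$, gives $\kappa=\pm(2\pi)^n/r$.
\end{proof}

We can now answer Question~\ref{q}.

\begin{theorem}\label{t1}
There is a group homomorphism $\Lambda:\cF(X;E)\to\C$ such that, along every smooth path,
\[
\frac d{dt}\Lambda(U_t)=\Trr(\dot U_tU_t^{-1}).
\]
In particular, $\exp\Lambda$ extends the residue determinant from the identity component of $G^0(X;E)$ to all invertible Fourier integral operators of order zero.
\end{theorem}
\begin{proof}
Choose $w$ such that $\omega$ is defined on $Z_w$. Since $H^{2n}(Z_w;\C)=H^{2n}(Y;\C)=0$, we can write $\omega=d\beta$. For $U\in\cF(X;E)$ the form $U^*\beta-\beta$ is closed, and we set
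\[
\Lambda(U)=\frac1\kappa\int_Y(U^*\beta-\beta).
\]
We have $(UV)^*\beta-\beta=V^*(U^*\beta-\beta)+(V^*\beta-\beta)$. As $\chi_V$ preserves the orientation, $V$ acts trivially on $H^{2n-1}(Z_w;\C)$. So $\Lambda$ is a homomorphism. With $H_t=\dot U_tU_t^{-1}$, Cartan's formula gives
\[
\frac d{dt}U_t^*\beta=U_t^*\bigl(\omega_{H_t}+d\iota_{\widehat H_t}\beta\bigr),
\]
and we conclude by Lemma~\ref{trace}.
\end{proof}

An invertible element of $\Id+\Psi^m$, $m<0$, has countable spectrum accumulating at most at $1$. By holomorphic functional calculus it is of the form $e^{iB}$ with $B\in\Psi^m$, and $B$ can be taken self-adjoint if the element is unitary. Since $\Lambda(e^{iB})=i\Trr B$, we obtain the following.

\begin{corollary}
If the propagator of a smooth path $H_t\in\mathfrak f$ satisfies $U_1-\Id\in\Psi^{-n-1}$, then $\int_0^1\Trr H_t\,dt=0$.
\end{corollary}

For $H_t=2\pi iP$ with $P\in\Psi^0$ idempotent, this says that $\Trr P=0$, which is the theorem of Gilkey and Wodzicki. For a case involving nontrivial contact transformations, let $\Delta_1,\dots,\Delta_k$ be the Laplacians of several metrics. If $e^{it_1\sqrt{\Delta_1}}\cdots e^{it_k\sqrt{\Delta_k}}-\Id$ is smoothing, then $\sum t_a\Trr\sqrt{\Delta_a}=0$.

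\section{The higher residue classes}\label{s4}

Consider a principal $\cF(X;E)$-bundle over a manifold $B$, given by smooth families of transition operators. A connection $\nabla$ is given locally by $\mathfrak f$-valued $1$-forms $\vartheta$, and has curvature $\Omega=d\vartheta+\frac12[\vartheta,\vartheta]$.

\begin{theorem}\label{t2}
For every principal $\cF(X;E)$-bundle with connection and every $k\ge1$, the form $\Trr(\Omega^k)$ is exact.
\end{theorem}
\begin{proof}
Take $\nu>3n+k$. We use the relative Weil complex $W=\bigoplus W^{q,l}$. Here $W^{q,l}$ is the space of $\fg_0$-invariant linear forms on $\bigwedge^q(\fG/\fg_0)\otimes\Sym^l\fG$, placed in degree $q+2l$. Its differential is $d+\delta$, where $d:W^{q,l}\to W^{q+1,l}$ is the Chevalley--Eilenberg differential with coefficients in $(\Sym^l\fG)^*$, and $\delta:W^{q,l}\to W^{q-1,l+1}$ is the Koszul differential. We need two facts.

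First, the $d$-cohomology vanishes for $l$ between $1$ and $k+n$ and $q<2n-1$. Indeed, by semisimplicity there is a Hochschild--Serre spectral sequence
\[
H_a(\fG,\fg_0;\Sym^l\fG)\otimes H_b(\fg_0)\Longrightarrow H_{a+b}(\fG;\Sym^l\fG).
\]
The lowest nonzero relative homology group survives in it, so Lemma~\ref{LQT}(ii) applies.

Second, every cocycle of odd degree in $W$ is exact. Indeed, apply the Chern--Weil homotopy formula to the segment joining the universal connection to its projection by $\theta$. It shows that a cocycle is cohomologous to its value on a $\fg_0$-valued connection. Only the components with $q=0$ contribute to this value, and they have even degree.

Now define $\eta_0\in W^{2n-1,k}$ by
\[
\eta_0(a_1,\dots,a_{2n-1};F)=c(F^k,a_1,\dots,a_{2n-1}).
\]
It is $d$-closed, since $c$ is a cocycle and $F\mapsto F^k$ is equivariant. By the first fact, we can solve $d\eta_a=-\delta\eta_{a-1}$ with $\eta_a\in W^{2n-1-2a,k+a}$ for $a=1,\dots,n-1$. The $d$-cocycle $\delta\eta_{n-1}\in W^{0,k+n}$ vanishes for the same reason. So $\eta=\sum\eta_a$ is a cocycle of odd degree, and is exact.

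Let $\cP_B\to Y_B\to B$ be the bundles associated with $\cP\to Y$. The local forms $\mathbb A=A+J\vartheta$ are characterized by $d(JP)+[\mathbb A,JP]=J(\nabla P)$ for all smooth families $P$. So they define a global $\hg/\C$-valued form on $\cP_B$, and
\[
d\mathbb A+\tfrac12[\mathbb A,\mathbb A]=J\Omega\mod\C,\qquad d(J\Omega)+[\mathbb A,J\Omega]=0.
\]
As $\C\subset\fg_0$, substituting $(\mathbb A,J\Omega)$ defines a chain map from $W$ to the forms on $\cP_B/\Gamma_0$. Pull back by a section over $Y_B$ and integrate along the fibres of $Y_B\to B$. The image of $\eta$ is an exact form on $B$. Since $\Omega$ is a form on the base, the terms $\eta_a$ with $a\ge1$ have vertical degree less than $2n-1$ and contribute nothing. By Lemma~\ref{trace}, $\eta_0$ contributes $\kappa\Trr(\Omega^k)$.
\end{proof}

\section{The order filtration}\label{s5}

From now on the operators are scalar, and we fix a smooth positive density on $X$. Let $\cU(X)\subset\cF_{\Id}(X)$ be the group of endpoints of propagators of skew-adjoint paths. It is the identity component of the group of unitary Fourier integral operators. We treat two cases together:
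\[
(\cG,\K)=(\cF_{\Id}(X),\C)\qquad\text{or}\qquad(\cG,\K)=(\cU(X),\R).
\]
We write $\Psi^m_\K$ for $\Psi^m$ in the first case, and for its self-adjoint part in the second. Group commutators are written $(U,V)=UVU^{-1}V^{-1}$. For subgroups, $(N,N')$ is the subgroup generated by commutators, with no closure taken.

The map $U\mapsto\chi_U$ sends $\cG$ onto the identity component $\cC$ of the contactomorphism group of $Y$. By Rybicki's theorem \cite[Corollary 1.2]{Rybicki}, $\cC$ is simple as an abstract group. Put $\cG^1=\cG$, let $\cG^0=\cG\cap\Psi^0$ be the kernel of $\cG\to\cC$, and let $\cG^m=\exp(i\Psi^m_\K)$ for $-\infty\le m<0$. The last group consists of all invertible, respectively unitary, elements of $\Id+\Psi^m$. Finally, with $\det$ the Fredholm determinant, set
\[
S\cG^m=\begin{cases}\cG^m\cap\ker\Lambda,&-n\le m\le1,\\ \cG^m\cap\ker\det,&-\infty\le m<-n.\end{cases}
\]
These subgroups are normal, and $(\cG,\cG^m)\subset S\cG^m$.

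Let $S^m$ be the space of real smooth functions on $T^*X\setminus0$ that are homogeneous of degree $m$. Let $\res:S^{-n}\to\R$ be the integral in \eqref{res}. Put $S^{-n}_0=\ker\res$, and $S^m_0=S^m$ for $m\ne-n$.

\begin{lemma}\label{graded}
For each integer $m\le0$, the map $\sigma_m(B)\mapsto e^{iB}$ is a surjective $\cC$-equivariant homomorphism $S^m\otimes\K\to\cG^m/\cG^{m-1}$.
\end{lemma}
\begin{proof}
Only surjectivity for $m=0$ needs an argument. Let $U_t$ be a propagator with $U_1\in\Psi^0$. The principal symbol of $U_t$ is a nowhere vanishing section of the Maslov bundle of the graph of $\chi_t$. The fourth power of this bundle is canonically trivial. So the fourth power of the symbol is a homotopy of maps $Y\to\C^*$ from $1$ to $\sigma_0(U_1)^4$. Since $H^1(Y;\Z)$ is torsion free, $\sigma_0(U_1)$ has a logarithm.
\end{proof}

We call a preimage of the class of $W\in\cG^m$ a \emph{leading symbol} of $W$. For a normal subgroup $N\subset\cG$, let $M_m(N)\subset S^m\otimes\K$ be the set of leading symbols of elements of $N\cap\cG^m$. It is a $\cC$-invariant additive subgroup.

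Write $V_p$ for the Hamilton field of $p$, and $\{p,f\}=V_pf$. For $\mu\ne0$ there are finitely many $p_a\in S^\mu$ whose differentials span every cotangent space of $T^*X\setminus0$. Then $\rho=\sum c_aV_{p_a}$ with $c_a\in S^{1-\mu}$. Hamilton fields are divergence free, so
\begin{equation}\label{div}
\sum_a\{p_a,c_af\}=\dv(f\rho)=(j+n)f,\qquad f\in S^j\otimes\K.
\end{equation}
To pass from brackets to differences, we use an identity of Meisters \cite{Meisters}.

\begin{lemma}\label{Meisters}
Let $\pi$ be a one-parameter group of continuous operators on a Fr\'echet space, with smooth orbits. For every vector $v$,
\[
\dot\pi(0)v=(\pi(1)-1)v'+(\pi(\sqrt2)-1)v''
\]
for some $v',v''$ in the closed real span of the orbit of $v$.
\end{lemma}
\begin{proof}
Let $t_a$ denote translation by $a$. Since $|e^{2\pi ik\sqrt2}-1|\ge C/|k|$ for $k\neq0$, the equation $\delta'=(t_{\sqrt2}-1)T$ has a real distribution solution on $\R/\Z$. Lift it to $\R$ and multiply by a cutoff whose integer translates sum to $1$, obtaining $T''$. Then $R=\delta'-(t_{\sqrt2}-1)T''$ has compact support and zero periodization. So $T'=-\sum_{k\ge0}t_kR$ has compact support, and
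\[
\delta'=(t_1-1)T'+(t_{\sqrt2}-1)T''.
\]
Apply this identity to the smooth function $s\mapsto-\pi(s)v$.
\end{proof}

\begin{lemma}\label{coinv}
Every element of $S^m_0$ is a finite sum of functions $f\circ\phi-f$ with $f\in S^m$ and $\phi\in\cC$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Meisters}, it suffices to write $g\in S^m_0$ as $\sum\{h_a,f_a\}$ with $h_a\in S^1$ and $f_a\in S^m$. This is due to Guillemin \cite{Guillemin}. For $m\ne-n$ it follows from \eqref{div}.

For $m=-n$, the form $g\,\iota_\rho(dx\,d\xi)$ on $Y$ has integral zero, so it equals $d\eta$ for some $\eta$. Let $q\in S^1$ be positive, and define $v$ by $\iota_v(dx\,d\xi)=-d\log q\wedge\eta$. Then $g=\dv v$. Writing $v=\sum f_aV_{h_a}$ with $f_a\in S^{-n}$ gives the result.
\end{proof}

Note that if $p\in S^m$ is not constant, then $V_p$ is not everywhere proportional to $\rho$. Otherwise $dp$ would be proportional to $\xi\cdot dx$. Then $p$ would depend only on $x$, with $dp(x)$ proportional to every $\xi$, which forces $dp=0$ as $n\ge2$.

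\begin{lemma}\label{simple}
A $\cC$-invariant additive subgroup $M\subset S^m$ containing a nonconstant function contains $S^m_0$.
\end{lemma}
\begin{proof}
Let $p\in M$ be nonconstant, and choose $y\in Y$ over which $V_p$ is not radial. We use Moser's method. For $f\in S^m$ and $s\in[0,1]$, consider the equation
\[
V_{p+sf}\,h_s=f,\qquad h_s\in S^1.
\]
It is a linear transport equation on $Y$. For $f$ close to $0$, its vector field is transverse to a fixed hypersurface through $y$. So we can solve it with zero initial data on a neighbourhood of $y$ independent of $f$, and the solution tends to $0$ with $f$.

Multiply $h_s$ by a fixed cutoff equal to $1$ near $y$, and let $\phi_s\in\cC$ be the resulting Hamiltonian isotopy. Along trajectories that stay where the cutoff is $1$,
\[
\frac d{ds}(p+sf)\circ\phi_s=(f-V_{p+sf}h_s)\circ\phi_s=0.
\]
Hence there is a fixed neighbourhood $O$ of $y$ over which $g=p\circ\phi_1^{-1}-p\in M$ coincides with $f$, for all small $f$.

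If $\psi\in\cC$ is supported in $O$, it follows that $f\circ\psi-f=g\circ\psi-g\in M$. This holds for all $f$, since every $f$ is an integer multiple of a small one. So the action of $\cC$ on $S^m/M$ has a nontrivial kernel. As $\cC$ is simple, the action is trivial, and Lemma~\ref{coinv} applies.
\end{proof}

\section{The case of smoothing perturbations}\label{s6}

Fix an orthonormal basis $(\varphi_j)_{j\ge1}$ of $L^2(X)$ in which the smoothing operators are exactly the rapidly decreasing matrices. The eigenfunctions of any self-adjoint elliptic operator of positive order will do.

\begin{lemma}\label{diag}
The group $\cG^{-\infty}$ is generated by the conjugates, within $\cG^{-\infty}$, of its diagonal elements.
\end{lemma}
\begin{proof}
Let $B\in\Psi^{-\infty}_\K$. It suffices to treat $u=e^{iB/k}$ for one large $k$. Put
\[
\beta_j=e^{-j}+\sup\{|B_{ab}|:\max(a,b)\ge j\},\qquad\gamma_j=C\beta_j^{1/8},
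\]
with $C$ chosen so that $\sum\gamma_j=1$. The sequence $\gamma_j$ is positive, decreasing and rapidly decreasing. Regard it as a diagonal operator $\gamma$. Since $|B_{ab}|\le(\beta_a\beta_b)^{1/2}$, we have $B=\gamma^2B'\gamma^2$ with $B'$ bounded.

Let $\epsilon_j=\sum_{a\ge j}\gamma_a$ and $D=\operatorname{diag}(e^{i\epsilon_j})\in\cG^{-\infty}$. Then $uD=D+\gamma^2K\gamma^2$, where $\|K\|\to0$ as $k\to\infty$. For $a\ne j$,
\[
|e^{i\epsilon_a}-e^{i\epsilon_j}|\ge\tfrac9{10}\max(\gamma_a,\gamma_j).
\]
So the circles $|\zeta-e^{i\epsilon_j}|=\gamma_j/3$ bound disjoint discs. On each of them, the $a$-th entry of $R=(D-\zeta)^{-1}$ has modulus at most $3/\gamma_a$. For large $k$, uniformly on all the circles,
\[
(uD-\zeta)^{-1}-R=-R\gamma^2K(1+\gamma^2R\gamma^2K)^{-1}\gamma^2R.
\]
Let $\Pi_j$ and $\pi_j$ be the Riesz projections of $uD$ and $D$ for the $j$-th circle. Integrating gives
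\[
|(\Pi_j-\pi_j)_{ab}|\le6\|K\|\,\gamma_j\gamma_a\gamma_b.
\]
Thus $\Pi_j$ has rank one. The operator $w$ defined by $w\varphi_j=\Pi_j\varphi_j$ differs from $\Id$ by a smoothing operator of small norm, and $D'=w^{-1}uDw$ is diagonal.

In the unitary case the vectors $w\varphi_j$ are orthogonal, as they belong to distinct eigenvalues. We may then replace $w$ by the unitary operator $w(w^*w)^{-1/2}$. In both cases $u=(wD'w^{-1})D^{-1}$ with $w,D',D\in\cG^{-\infty}$.
\end{proof}

We next split diagonal operators into $2\times2$ blocks, in the spirit of \cite{BS}. Fix $j_0\ge1$, and consider the pairs $\{j,j'\}$ with $j\ge j_0$ and $j'\in\{2j,2j+1\}$. Sort them into four classes by the parities of $j'$ and of $\lfloor\log_2j\rfloor$. The pairs in one class are disjoint.

Let $\cK_1,\dots,\cK_4\subset S\cG^{-\infty}$ be the corresponding groups of block diagonal operators. On the plane spanned by $\varphi_j,\varphi_{j'}$, for each pair in the class, such an operator is a matrix $u_j$ in $\operatorname{SL}_2(\C)$, respectively $\operatorname{SU}(2)$, with $u_j-1$ rapidly decreasing. On the remaining basis vectors it is the identity. Let $\cG_{\mathrm{fin}}\subset\cG^{-\infty}$ be the normal subgroup of finite rank perturbations of $\Id$.

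\begin{lemma}\label{gen}
The groups $\cK_a$ are perfect. A normal subgroup $N$ of $\cG^{-\infty}$ which contains them and $\cG_{\mathrm{fin}}\cap\ker\det$ contains $S\cG^{-\infty}$.
\end{lemma}
\begin{proof}
In $\mathfrak{sl}_2(\C)$ or $\mathfrak{su}(2)$, choose $X_b,Y_b$ such that the $[X_b,Y_b]$ form a real basis. The map
\[
(t_b)\mapsto\prod_b\Bigl(e^{\operatorname{sgn}(t_b)\sqrt{|t_b|}X_b},\,e^{\sqrt{|t_b|}Y_b}\Bigr)
\]
is $C^1$, with invertible differential at $0$. So a matrix $u_j$ near $1$ is a product of at most six commutators of matrices at distance $O(\|u_j-1\|^{1/2})$ from $1$. The finitely many other blocks lie in a perfect group. Hence $\cK_a$ is perfect.

For the second assertion we may assume $N\subset S\cG^{-\infty}$. Let $\operatorname{diag}(e^{i\theta_j})$ be given, with $\theta_j$ rapidly decreasing. Let $\Theta_j$ be the sum of $\theta$ over $j$ and all its descendants in the tree $j\to2j,2j+1$. This sequence is rapidly decreasing, and $\theta_j=\Theta_j-\Theta_{2j}-\Theta_{2j+1}$. Assign the block $\operatorname{diag}(e^{-i\Theta_{j'}},e^{i\Theta_{j'}})$ to the pair $\{j,j'\}$. This gives one element in each $\cK_a$, and their product agrees with $\operatorname{diag}(e^{i\theta_j})$ for $j\ge2j_0$.

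So $N\cG_{\mathrm{fin}}$ contains all diagonal elements, and equals $\cG^{-\infty}$ by Lemma~\ref{diag}. Taking determinants gives $N=S\cG^{-\infty}$.
\end{proof}

\begin{proposition}\label{smooth}
\textup{(i)} We have $(\cG^{-\infty},\cG^{-\infty})=S\cG^{-\infty}$.

\textup{(ii)} Let $N$ be a normal subgroup of $\cU(X)$ containing $g=e^{iP}$, where $P$ is self-adjoint of order $-k<0$ with positive principal symbol. Then $N\supset S\cU^{-\infty}$.
\end{proposition}
\begin{proof}
Each element of $\cG_{\mathrm{fin}}\cap\ker\det$ lies in $\operatorname{SL}(F)$, respectively $\operatorname{SU}(F)$, for a finite dimensional $F\subset C^\infty(X)$, and acts trivially on $F^\perp$. These groups are perfect, so (i) follows from Lemma~\ref{gen}.

For (ii), take for $\varphi_j$ the eigenfunctions of $P$. After modification on its kernel, $P$ is the inverse of an elliptic operator of order $k$ with positive principal symbol. So this basis is allowed, and by Weyl's law the eigenvalues satisfy $\mu_j\sim Cj^{-k/n}$ with $C>0$. Choose $j_0$ such that, for all our pairs, $\epsilon_j=(\mu_j-\mu_{j'})/2$ satisfies $C'j^{-k/n}\le\epsilon_j\le1$ with $C'>0$.

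The group $N$ contains $(w,g)$ for every $w\in\cK_a$. Taking $w$ in a single block gives a nontrivial element of $N$ in that block. For $F$ of dimension at least $3$ containing the block, this element is noncentral in $\operatorname{SU}(F)$, so it normally generates $\operatorname{SU}(F)$. Hence $N\supset\cU_{\mathrm{fin}}\cap\ker\det$.

Now let $u\in\cK_a$. Modulo $N$, we may replace finitely many blocks by $1$, and so assume that $\|u_j-1\|/\epsilon_j$ is small for all $j$. On the $j$-th block, $g$ is a multiple of $\operatorname{diag}(e^{i\epsilon_j},e^{-i\epsilon_j})$. For
\[
w_j=\begin{pmatrix}\alpha&-\bar\beta\\ \beta&\alpha\end{pmatrix},\qquad\alpha=\sqrt{1-|\beta|^2},
\]
the first column of $(w_j,g)$ is proportional to
\[
\bigl(\alpha^2e^{i\epsilon_j}+|\beta|^2e^{-i\epsilon_j},\;2i\alpha\beta\sin\epsilon_j\bigr).
\]
Choosing first the modulus and then the argument of $\beta$, we make it proportional to the first column of $u_j$, with $|\beta|=O(\|u_j-1\|/\epsilon_j)$. This defines $w\in\cK_a$ such that $(w,g)^{-1}u$ is diagonal.

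So the image of $\cK_a$ in $\cU(X)/N$ is abelian. It is also perfect, hence trivial, and Lemma~\ref{gen} applies.
\end{proof}

\section{Uniqueness of the determinant}\label{s7}

The next proposition recovers a normal subgroup from its leading symbols. The subgroup is not assumed to be closed.

\begin{proposition}\label{main}
Let $m\le0$ be an integer, and let $N$ be a normal subgroup of $\cG$ such that
\[
S\cG^{-\infty}\subset N\subset S\cG^m,\qquad M_j(N)\supset S^j_0\otimes\K\quad\text{for all }j\le m.
\]
Then $N=S\cG^m$.
\end{proposition}
\begin{proof}
\emph{Step 1: $S\cG^m\subset N\cG^{-\infty}$.} For $j\le m$, a leading symbol of an element of $S\cG^m\cap\cG^j$ lies in $S^j_0\otimes\K$. Indeed, the only condition is for $j=-n$, where $\Lambda(e^{iB})=i\res\sigma_{-n}(B)$. By induction, $S\cG^m\subset N\cG^j$ for every integer $j\le m$.

Fix $k>\max(n,-m)$. It remains to treat $W\in\cG^{-k-2}$. Choose $p_a\in S^{-k}$ and $c_a\in S^{k+1}$ as in \eqref{div}, and $g_a\in N\cap\cG^{-k}$ with leading symbol $p_a$. For a tuple $B=(B_a)$ in $\Psi^{-1}_\K$, put
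\[
\Phi(B)=\prod_a(g_a,e^{iB_a})\in N.
\]
We claim that if $C_a\in\Psi^l_\K$ with $l\le-1$, then
\begin{equation}\label{lin}
\Phi(B+C)\Phi(B)^{-1}\in\cG^{l-k-1},\quad\text{with leading symbol }\sum_a\{p_a,\sigma_l(C_a)\}.
\end{equation}
To see this, write $u=e^{iB_a}$ and $u'=e^{i(B_a+C_a)}$, so that $u'-u-iC_a\in\Psi^{l-1}$. Then
\[
(g_a,u')-(g_a,u)=[g_a,u'-u]\,g_a^{-1}u'^{-1}+[g_a,u]\,g_a^{-1}(u'^{-1}-u^{-1}).
\]
The first term has order $l-k-1$ and principal symbol $i\{p_a,\sigma_l(C_a)\}$. The second has order at most $l-k-2$. All the factors of $\Phi$ lie in $\Id+\Psi^{-1}$, so \eqref{lin} follows.

Start from $B=0$. Suppose that $W\Phi(B)^{-1}\in\cG^j$ has leading symbol $f$, where $j\le-k-2$. Choose $C_a\in\Psi_\K^{j+k+1}$ with principal symbol $c_af/(j+n)$. By \eqref{div} and \eqref{lin}, $W\Phi(B+C)^{-1}\in\cG^{j-1}$. The orders of these corrections tend to $-\infty$. If $B$ is their asymptotic sum, then \eqref{lin} gives $W\Phi(B)^{-1}\in\cG^{-\infty}$.

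\emph{Step 2: the case $m<-n$.} Write $W\in S\cG^m$ as $W'W''$ with $W'\in N$ and $W''\in\cG^{-\infty}$. Then $\det W''=1$, so $W\in N$.

\emph{Step 3: the case $m\ge-n$.} The group $N\cap S\cG^{-n-1}$ contains $(\cG,N\cap\cG^{-n-1})$. By Lemma~\ref{coinv} it satisfies our hypotheses with $-n-1$ in place of $m$. So $N\supset S\cG^{-n-1}$ by Step 2. In view of Step 1, it remains to show that $\det$ takes on $N\cap\cG^{-n-1}$ all the values it takes on $\cG^{-n-1}$.

Consider the conjugation invariant set
\[
L=\{B\in\Psi^{-n}_\K\mid e^{iB}\in N\}.
\]
It contains the elements of $\Psi^{-n-1}_\K$ of trace zero. For $B,B'\in\Psi^{-n}_\K$, the operator $e^{iB}e^{iB'}e^{-i(B+B')}$ lies in $\cG^{-2n}$. Its determinant is $1$, because it is continuous in $B,B'$ for the Hilbert--Schmidt norm and equals $1$ in finite rank. So $L$ is an additive group.

Let $B\in\Psi^{-n}_\K$ have residue zero. By hypothesis, $B=B'+B''$ with $B'\in L$ and $B''\in\Psi^{-n-1}_\K$. For $U\in\cG$, the operator $UB''U^{-1}-B''$ has trace zero, so $UBU^{-1}-B\in L$. Now apply Lemma~\ref{Meisters} to conjugation by $e^{isH}$, acting on the kernel of $\Trr$ in $\Psi^{-n}_\K$. We find
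\begin{equation}\label{inL}
i[H,B]\in L\quad\text{whenever }H=H^*\in\Psi^1,\ B\in\Psi^{-n}_\K,\ \Trr B=0.
\end{equation}

Choose $f\in S^{-n}$ with $\res f=1$, supported over a small ball of $Y$. Write $f\rho=\sum b_aV_{h_a}$, with $b_a\in S^{-n}$ and with $h_a\in S^1$ supported over a slightly larger ball. By changing $b_a$ outside that ball, we can arrange that $\res b_a=0$. Choose self-adjoint $H_a,B_a$ with these principal symbols, and put $C=\sum i[H_a,B_a]$. By \eqref{inL}, $\K C\subset L$. Moreover $C\in\Psi^{-n-1}$, since
\[
\sum\{h_a,b_a\}=\dv(f\rho)=0.
\]

We compute the trace of $C$ by the usual trace defect argument. Let $Q\in\Psi^1$ be positive and elliptic, with principal symbol $q$. Then $i[Q^{-s},H_a]=sR_a(s)$, where $R_a(s)$ is a holomorphic family of order $-s$ with principal symbol $q^{-s}\{h_a,\log q\}$. For $\operatorname{Re}s>0$ we have $\Tr(CQ^{-s})=s\sum\Tr(B_aR_a(s))$. Letting $s\to0$ gives
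\[
\Tr C=\res\Bigl(\sum b_aV_{h_a}\log q\Bigr)=\res(f\cdot\rho\log q)=\res f=1.
\]
So $e^{itC}\in N$ has determinant $e^{it}$ for every $t\in\K$, as required.
\end{proof}

\begin{theorem}\label{t3}
Let $X$ be closed and connected, of dimension $n\ge2$, and let $\cG$ be $\cF_{\Id}(X)$ or $\cU(X)$. Then
\[
(\cG,\cG^m)=S\cG^m\qquad\text{for }m=1,0,-1,\dots,-\infty.
\]
In particular, $\Lambda$ identifies the abelianization of $\cF_{\Id}(X)$ with $\C$ and that of $\cU(X)$ with $i\R$. Every homomorphism from $\cG$ to an abelian group factors through $\Lambda$.
\end{theorem}
\begin{proof}
The case $m=-\infty$ follows from Proposition~\ref{smooth}(i). For an integer $m\le0$, the group $(\cG,\cG^m)$ therefore contains $S\cG^{-\infty}$. By Lemmas~\ref{graded} and~\ref{coinv}, it satisfies the other hypothesis of Proposition~\ref{main}, so it equals $S\cG^m$.

The group $(\cG,\cG)\subset\ker\Lambda$ maps onto the perfect group $\cC$ and contains $\cG^0\cap\ker\Lambda$. So it equals $\ker\Lambda$. The range of $\Lambda$ is as stated, because $\Lambda(e^{iB})=i\Trr B$ and $\Trr$ is real on self-adjoint operators.
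\end{proof}

For example, $e^{i\sqrt\Delta}$ is a product of commutators in $\cU(X)$ if and only if $\Trr\sqrt\Delta=0$. Also, every invertible smoothing perturbation of the identity lies in $(\cG,\cG^{-n})$ for $\cG=\cF_{\Id}(X)$. So the Fredholm determinant has no invariant multiplicative extension to order $-n$, not even a discontinuous one.

\section{The normal subgroups of $\cU(X)$}\label{s8}

Write $\cU=\cU(X)$, and let $\T\subset\cU$ be the group of scalars.

\begin{theorem}\label{t4}
Let $X$ be closed and connected, of dimension $n\ge2$. Let $N$ be any subgroup of $\cU$ not contained in $\T\,\cU^{-\infty}$. Then $N$ is normal if and only if
\[
S\cU^m\subset N\subset\T\,\cU^m
\]
for some integer $m\le1$, which is then unique. The normal subgroups with a given $m$ correspond bijectively to the subgroups of
\[
\T\,\cU^m/S\cU^m\cong\begin{cases}\R,&m=0,1,\\ \T\times\R,&-n\le m<0,\\ \T\times\T,&m<-n.\end{cases}
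\]
\end{theorem}
\begin{proof}
The condition is sufficient because $(\cU,\T\,\cU^m)\subset S\cU^m$. The uniqueness of $m$ and the description of the quotients follow from the definitions, since $\Lambda$ vanishes on $\T$.

Conversely, let $N$ be normal. The intersection of the groups $\T\,\cU^m$ is $\T\,\cU^{-\infty}$, so there is a smallest integer $m$ with $N\subset\T\,\cU^m$. Put $N'=(\cU,N)\subset N\cap S\cU^m$.

Suppose first that $m\le0$. Up to a scalar, some element of $N$ lies in $\cU^m$ and has a nonconstant leading symbol $b$. Since $\{h,b\}\ne0$ for some $h\in S^1$, there is $\phi\in\cC$ with $b\circ\phi\ne b$. The function $b\circ\phi-b$ belongs to $M_m(N')$. It is not constant: this is clear if $m<0$, and follows by comparing maxima if $m=0$. By Lemma~\ref{simple}, $M_m(N')\supset S^m_0$.

Assume inductively that $M_j(N')\supset S^j_0$. Choose $W\in N'\cap\cU^j$ with a nonconstant leading symbol $p$. As $V_p$ is not everywhere radial, there is a self-adjoint $B\in\Psi^0$ with $\{p,\sigma_0(B)\}\ne0$. This function is the leading symbol of $(W,e^{iB})\in N'\cap\cU^{j-1}$. By Lemma~\ref{simple} again, $M_{j-1}(N')\supset S_0^{j-1}$.

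Thus $M_j(N')\supset S^j_0$ for all $j\le m$. In particular, for large $k$, the group $N'\cap\cU^{-k}$ contains an element with positive leading symbol. Proposition~\ref{smooth}(ii) gives $N'\supset S\cU^{-\infty}$, and Proposition~\ref{main} then gives $N'=S\cU^m$.

Suppose now that $m=1$, and take $U\in N$ with $\chi_U\ne\Id$. Choose $b\in S^0$ not invariant under $\chi_U$, and a self-adjoint $B\in\Psi^0$ with principal symbol $b$. Then $(U,e^{iB})\in N\cap\cU^0$ has the nonconstant leading symbol $b\circ\chi_U^{-1}-b$. By the previous case, $N\supset S\cU^0$. Since $\cC$ is simple and nonabelian, $N'\subset\ker\Lambda$ maps onto $\cC$. Hence $N\supset N'\,S\cU^0=S\cU^1$.
\end{proof}

The hypothesis on $N$ cannot be dropped, as the example of $\cU_{\mathrm{fin}}$ shows. We do not classify the normal subgroups contained in $\T\,\cU^{-\infty}$.

\begin{corollary}
Let $X$ and $X'$ be closed connected manifolds of dimension at least $2$. If $\cU(X)$ and $\cU(X')$ are isomorphic as abstract groups, then $S^*X$ and $S^*X'$ are contactomorphic.
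\end{corollary}
\begin{proof}
By Theorem~\ref{t4}, $\cU^0$ is the largest normal subgroup with nonabelian quotient. So the isomorphism induces an isomorphism between the identity components of the two contactomorphism groups. By the theorem of Banyaga--McInerney \cite{BM} and Rybicki \cite{Rybicki2}, such an isomorphism is conjugation by a diffeomorphism preserving the contact structures.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} M.~Adams, T.~Ratiu and R.~Schmid, \emph{A Lie group structure for Fourier integral operators}, Math. Ann. \textbf{276} (1986), 19--41.

\bibitem{Banyaga} A.~Banyaga, \emph{Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique}, Comment. Math. Helv. \textbf{53} (1978), 174--227.

\bibitem{BM} A.~Banyaga and A.~McInerney, \emph{On isomorphic classical diffeomorphism groups, III}, Ann. Global Anal. Geom. \textbf{13} (1995), 117--127.

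\bibitem{BdM} L.~Boutet de Monvel, \emph{Vanishing of the logarithmic trace of generalized Szeg\H{o} projectors}, arXiv:math/0604166.

\bibitem{BS} L.~G. Brown and C.~Schochet, \emph{$K_1$ of the compact operators is zero}, Proc. Amer. Math. Soc. \textbf{59} (1976), 119--122.

\bibitem{BG} J.-L. Brylinski and E.~Getzler, \emph{The homology of algebras of pseudo-differential symbols and the noncommutative residue}, $K$-Theory \textbf{1} (1987), 385--403.

\bibitem{DS} J.~J. Duistermaat and I.~M. Singer, \emph{Order-preserving isomorphisms between algebras of pseudo-differential operators}, Comm. Pure Appl. Math. \textbf{29} (1976), 39--47.

\bibitem{FFS} B.~Feigin, G.~Felder and B.~Shoikhet, \emph{Hochschild cohomology of the Weyl algebra and traces in deformation quantization}, Duke Math. J. \textbf{127} (2005), 487--517.

\bibitem{FT} B.~Feigin and B.~Tsygan, \emph{Riemann--Roch theorem and Lie algebra cohomology I}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{21} (1989), 15--52.

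\bibitem{Gilkey} P.~B. Gilkey, \emph{The residue of the global $\eta$ function at the origin}, Adv. Math. \textbf{40} (1981), 290--307.

\bibitem{Guillemin} V.~Guillemin, \emph{A new proof of Weyl's formula on the asymptotic distribution of eigenvalues}, Adv. Math. \textbf{55} (1985), 131--160.

\bibitem{GS} V.~Guillemin and S.~Sternberg, \emph{Supersymmetry and equivariant de Rham theory}, Springer, 1999.

\bibitem{Hormander} L.~H\"ormander, \emph{The analysis of linear partial differential operators III, IV}, Springer, 1985.

\bibitem{LFG} L.~La Fuente-Gravy, \emph{The group of Hamiltonian automorphisms of a star product}, arXiv:1505.05409.

\bibitem{LRST} A.~Larra\'in-Hubach, S.~Rosenberg, S.~Scott and F.~Torres-Ardila, \emph{Characteristic classes and zeroth order pseudodifferential operators}, Contemp. Math. \textbf{535}, Amer. Math. Soc., 2011.

\bibitem{LP} J.-M. Lescure and S.~Paycha, \emph{Uniqueness of multiplicative determinants on elliptic pseudodifferential operators}, Proc. London Math. Soc. \textbf{94} (2007), 772--812.

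\bibitem{Loday} J.-L. Loday, \emph{Cyclic homology}, second edition, Springer, 1998.

\bibitem{MM} V.~Mathai and R.~B. Melrose, \emph{Geometry of pseudodifferential algebra bundles and Fourier integral operators}, Duke Math. J. \textbf{166} (2017), 1859--1922.

\bibitem{Meisters} G.~H. Meisters, \emph{Translation-invariant linear forms and a formula for the Dirac measure}, J. Funct. Anal. \textbf{8} (1971), 173--188.

\bibitem{NT} R.~Nest and B.~Tsygan, \emph{Algebraic index theorem}, Comm. Math. Phys. \textbf{172} (1995), 223--262.

\bibitem{Perrot} D.~Perrot, \emph{Pseudodifferential extension and Todd class}, Adv. Math. \textbf{246} (2013), 265--302; arXiv:1112.1850.

\bibitem{Rochon} F.~Rochon, \emph{Sur la topologie de l'espace des op\'erateurs pseudodiff\'erentiels inversibles d'ordre 0}, Ann. Inst. Fourier \textbf{58} (2008), 29--62.

\bibitem{Rybicki2} T.~Rybicki, \emph{Isomorphisms between groups of diffeomorphisms}, Proc. Amer. Math. Soc. \textbf{123} (1995), 303--310.

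\bibitem{Rybicki} T.~Rybicki, \emph{Commutators of contactomorphisms}, Adv. Math. \textbf{225} (2010), 3291--3326.

\bibitem{Scott} S.~Scott, \emph{The residue determinant}, Comm. Partial Differential Equations \textbf{30} (2005), 483--507.

\bibitem{Wodzicki} M.~Wodzicki, \emph{Local invariants of spectral asymmetry}, Invent. Math. \textbf{75} (1984), 143--177.

\end{thebibliography}
\end{document}
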